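# Discrete fragmentation trees: almost sure limits, a converse, and the limit law of the Gromov–Hausdorff error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haas, Miermont, Pitman and Winkel proved that sampling consistent Markov branching trees, suitably rescaled, converge in probability to a self-similar fragmentation tree. They assumed conservativity, regular variation and a logarithmic moment. We prove almost sure convergence under regular variation alone, and show that regular variation is necessary in the conservative case. We then find the exact order and the limit law of the Gromov–Hausdorff distance between the discrete tree and its limit. This law is a functional of Brownian motion indexed by the limit tree. Finally, we determine the order of the height for every conservative dislocation measure.

## 1. Introduction

### 1.1 The model

Let $c\ge0$, and let $\nu$ be a measure on $\{s_1\ge s_2\ge\dots\ge0,\ \sum s_j\le1\}$ with $\nu(s_1=1)=0$ and $\int(1-s_1)\,d\nu<\infty$. Assume $(c,\nu)\ne(0,0)$. Let $(\Pi(t))_{t\ge0}$ be the homogeneous fragmentation of $\mathbb N$ with erosion $c$ and dislocation measure $\nu$, started from one block. We call the model *conservative* if $c=0$ and $\sum s_j=1$ for $\nu$-almost every $s$.

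The vertices of the tree $T_n$ are the subsets of $[n]$ that occur as blocks of some $\Pi(t)|_{[n]}$, together with a root attached to $[n]$. Each block is joined to the blocks into which it splits. We give $T_n$ its graph distance $\operatorname{dist}_n$ and the uniform measure on its leaves, and write $H_n$ for its height. By [HMPW, Theorem 1 and Proposition 3], every sampling consistent Markov branching model arises in this way. A block with $n\ge2$ elements splits at rate
$$\lambda_n=\Phi(n-1),\qquad \Phi(x)=c(x+1)+\int\Big(1-\sum_j s_j^{x+1}\Big)\nu(ds).$$

We next describe the limit trees. Let $B_i(t)$ be the block of $\Pi(t)$ containing $i$, and let $X_i(t)$ be its asymptotic frequency. Let $\tau_{ij}$ be the time at which $i$ and $j$ separate, with $\tau_{ii}=\infty$. Put $I=\mathbb N\times[0,\infty]$ and $L_i=(i,\infty)$. For $p=(i,s)$, $q=(j,t)$ and $g:I\to\mathbb R$, put
$$p\wedge q=(i,\min(s,t,\tau_{ij})),\qquad Dg(p,q)=g(p)+g(q)-2g(p\wedge q).$$
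For a continuous function $f$ on $[0,1]$ with $0\le f(x)\le Cx^a$ for some $a>0$, put
$$h_f(i,t)=\int_0^t f(X_i(u))\,du,\qquad d_f=Dh_f .$$
Let $\mathcal T_f$ be the real tree obtained by completing the metric quotient of $(I,d_f)$, rooted at $(1,0)$. It is compact and carries the measure $\mu_f=\lim n^{-1}\sum_{i\le n}\delta_{L_i}$ (Lemma 5).

When $f(x)=x^a$ we write $h_a,d_a,\mathcal T_a$. Then $\mathcal T_a$ is the self-similar fragmentation tree of index $-a$. See [HM04] and [HMPW, Lemma 5 and Proposition 6], and see [St] for the non-conservative case.

We use the rooted Gromov–Hausdorff (GH) and Gromov–Hausdorff–Prokhorov (GHP) distances. Replacing the edges of $T_n$ by unit segments changes none of the results below.

### 1.2 Previous results

**Theorem [HMPW, Theorem 2].** *Suppose that the model is conservative, that $\nu(s_1\le1-\varepsilon)$ varies regularly at $0$ with index $-\gamma\in(-1,0)$, and that $\int\sum_{j\ge2}s_j|\log s_j|^\rho\,d\nu<\infty$ for some $\rho>0$. Then $T_n/\lambda_n\to\mathcal T_\gamma$ in probability for GH.*

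Under these hypotheses $\lambda_n\sim\Gamma(1-\gamma)\nu(s_1\le1-1/n)$. The strongest related results that I know are the following.

* Haas and Miermont [HM12], and then Pitman, Rizzolo and Winkel [PRW], gave criteria for GHP convergence **in law** to conservative fragmentation trees. These apply to more general models and need no logarithmic moment. They assume a regularly varying normalisation.
* **Almost sure** convergence is known for special growth rules. These include Rémy's and Marchal's algorithms (Curien and Haas [CH]) and alpha-gamma growth (Sénizergues [Sé]).
* Gaussian **fluctuations** around the almost sure limit are known for the number of blocks in the Ewens–Pitman model (Bercu and Favaro [BF]). In Rémy's algorithm this describes the depth of one leaf.
* For the critical beta-splitting tree, where $\lambda_n\sim\log n$, Ma [Ma] found the almost sure limit of $H_n/\log^2n$. He asked for a classification of height growth for general dislocation measures.

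### 1.3 New results

**Theorem 1 (almost sure convergence).** *Let $(c,\nu)$ be arbitrary, and suppose that $\lambda_n$ varies regularly with index $\gamma\in(0,1]$. Then $d_{\rm GHP}(T_n/\lambda_n,\mathcal T_\gamma)\to0$ almost surely and in $L^r$ for every $r<\infty$.*

**Theorem 2 (converse).** *For a conservative model, the following are equivalent.*

1. *$\lambda_n$ varies regularly with an index in $(0,1]$.*
2. *For some constants $a_n>0$, $T_n/a_n$ converges in probability for GH, and the limit is not almost surely a point.*
3. *For some constants $a_n>0$, $T_n/a_n$ converges in law for GHP, and the limit is not almost surely a point.*

*In 2 and 3, $a_n/\lambda_n$ necessarily has a limit in $(0,\infty)$.*

Let $W$ be Brownian motion indexed by $\mathcal T_\gamma$. Given $\Pi$, this is the continuous centred Gaussian field that vanishes at the root and satisfies $\mathbb E[(W(x)-W(y))^2\mid\Pi]=d_\gamma(x,y)$. Put
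$$Z(x,y)=W(x)+W(y)-2W(x\wedge y).$$
We say that $\xi_n\to\xi$ *stably* if $\mathbb E[Vg(\xi_n)]\to\mathbb E[Vg(\xi)]$ for all bounded continuous $g$ and all bounded $\Pi$-measurable $V$. This implies convergence in law.

**Theorem 3 (the exact error).** *Consider a conservative model with*
$$\lambda_n=n^\gamma+bn^\delta+o(n^\delta),\qquad 0<\gamma<1,\quad \gamma/2\le\delta<\gamma,\quad b\in\mathbb R .$$

*(a) If $\delta=\gamma/2$, then, stably,*
$$n^{\gamma/2}\,d_{\rm GH}(T_n/n^\gamma,\mathcal T_\gamma)\longrightarrow \tfrac12\sup_{p,q\in I}\big|Z(p,q)+b\,d_{\gamma/2}(p,q)\big| .$$
*The limit is almost surely positive and finite.*

*(b) If $\delta>\gamma/2$, then, almost surely,*
$$n^{\gamma-\delta}\,d_{\rm GH}(T_n/n^\gamma,\mathcal T_\gamma)\longrightarrow\tfrac12|b|\operatorname{diam}\mathcal T_\delta .$$

*Both statements also hold for the unrooted GH distance.*

The leading coefficient $1$ is only a normalisation, because multiplying $\nu$ by a constant does not change the law of $(T_n)$. In a conservative model,
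$$\lambda_n=n\int_0^1(1-\varepsilon)^{n-1}\nu(s_1\le1-\varepsilon)\,d\varepsilon+O(2^{-n}).$$
So (a) applies with $b=0$ whenever $\nu(s_1\le1-\varepsilon)=\varepsilon^{-\gamma}/\Gamma(1-\gamma)+o(\varepsilon^{-\gamma/2})$.

Part (a), with $b=0$, covers all three families of [HMPW, §5] in their exchangeable coupling. For beta-splitting with $-2<\beta<-1$ and for Ford's model, the tail of $\nu$ is $C\varepsilon^{-\gamma}+O(1)$. For the stable trees, $\lambda_n$ is proportional to $\Gamma(n-1+\gamma)/\Gamma(n-1)$.

For example, let $(T_n)$ be Rémy's chain of uniform binary trees, and let $\mathcal T=\lim T_n/\sqrt n$ be its Brownian tree. Then
$$n^{1/4}\,d_{\rm GH}(T_n/\sqrt n,\mathcal T)\ \xrightarrow{\ \text{law}\ }\ \tfrac12\max_{x,y\in\mathcal T}|W(x)+W(y)-2W(x\wedge y)| .$$
To my knowledge, even this case is new.

The last theorem answers Ma's question for conservative models.

**Theorem 4 (height).** *For a conservative model, put $\Psi_n=\sum_{k=2}^n\lambda_k/k$. Almost surely,*
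$$0<\liminf H_n/\Psi_n\le\limsup H_n/\Psi_n<\infty .$$
*If $\lambda_n$ is slowly varying and unbounded, then $H_n/\Psi_n\to1/v$ almost surely, where $v=\sup_{x>0}\Phi(x)/(x+1)$.*

**Method.** Multiplying the lifetime of each block by its splitting rate gives independent standard exponential variables. Ma [Ma] combines this fact with a uniform occupancy bound to study the height of the critical beta-splitting tree. We use the same two ideas to approximate the whole metric, for every $(c,\nu)$, accurately enough to identify its fluctuations. Theorem 3 also needs a lower bound valid for all correspondences. This comes from the deterministic Lemma 9.

## 2. Preliminaries

We use the following standard facts [B06, Chapter 3].

* The process $\Pi$ is exchangeable, refining and right-continuous.
* Given the past at a fixed time, the blocks fragment independently as copies of $\Pi$.
* The process $-\log X_i$ is a possibly killed subordinator with Laplace exponent $\Phi$. In a conservative model it has no drift and no killing. All blocks then have positive frequency, and the frequencies at a fixed time sum to one.

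For fixed $i$, the sequence $(\tau_{ij})_{j\ne i}$ is exchangeable. By de Finetti's theorem and the Glivenko–Cantelli theorem, we may write
$$j\in B_i(t)\iff U_j<X_i(t)\qquad(j\ne i,\ t\ge0),\tag{1}$$
where the $U_j$ are i.i.d. uniform variables, independent of $X_i$. They depend on the choice of $i$.

Define $\varphi(x)=\Phi(x)$ for $x\ge1$ and $\varphi(x)=x\Phi(1)$ for $0\le x\le1$. Put $\varphi_n(x)=\varphi(nx)$. Since $\Phi$ is nonnegative, nondecreasing and concave, $\varphi$ is nondecreasing and $\varphi(x)/x$ is nonincreasing. Hence
$$|\varphi(y)-\varphi(x)|\le\varphi(x)|y-x|/x\qquad(x>0,\ y\ge0).\tag{2}$$
In particular $\lambda_n\sim\varphi(n)$. We set $\lambda_0=\lambda_1=0$, so that $\lambda_m=\varphi((m-1)_+)$ for all $m\ge0$.

Below, $\|\cdot\|$ is the supremum norm, and $C$ is a deterministic constant that may change from line to line. We write $\operatorname{Cov}(\mathcal X,\varepsilon)$ for the least number of closed $\varepsilon$-balls covering $\mathcal X$. Put
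$$X^*(t)=\sup_iX_i(t),\qquad \zeta_a=\int_0^\infty X^*(t)^a\,dt .$$
By monotonicity,
$$\int_t^\infty X_i(u)^a\,du\le X_i(t)^{a/2}\,\zeta_{a/2}.\tag{3}$$

**Lemma 5.** *Let $a>0$.*

*(a) We have $\mathbb EX^*(t)^2\le e^{-\lambda_2t}$, and $\zeta_a$ has moments of all orders.*

*(b) There is an almost surely finite $M$ with $\operatorname{Cov}(\mathcal T_a,\varepsilon)\le M\varepsilon^{-3-2/a}$ for all $\varepsilon\le1$.*

*(c) Each $\mathcal T_f$ is almost surely compact, and $n^{-1}\sum_{i\le n}\delta_{L_i}$ almost surely converges weakly on it.*

*Proof.* (a) The sum of the squared frequencies at time $t$ has mean $\mathbb P(\tau_{12}>t)=e^{-\lambda_2t}$. For $r\ge\max(1,2/a)$, Minkowski's inequality gives $\|\zeta_a\|_{L^r}\le\int_0^\infty e^{-\lambda_2t/r}dt<\infty$.

(b) Let $\varepsilon<1$ and $x=\varepsilon^{2/a}$. For each integer $k\ge0$ and each block of $\Pi(k\varepsilon)$ with frequency greater than $x$, select one point $(i,k\varepsilon)$ with $i$ in that block. If $X^*(t)>x$, then $t\le\zeta_a\varepsilon^{-2}$. So at most $(1+\zeta_a\varepsilon^{-3})\varepsilon^{-2/a}$ points are selected.

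Given $(i,t)$, take the largest $k$ with $k\varepsilon\le t$ and $X_i(k\varepsilon)>x$. By (3), the corresponding selected point is within distance $\varepsilon(1+\zeta_{a/2})$ of $(i,t)$. This proves (b).

(c) Compactness follows from (b) and $d_f\le Cd_a$. Consider the polynomials with rational coefficients in the functions $d_f(\cdot,p)$, $p\in\mathbb N\times\mathbb Q_+$. By Stone–Weierstrass they form a countable dense subset of $C(\mathcal T_f)$. The values of any one of them at the points $L_i$, with finitely many $i$ omitted, form an integrable exchangeable sequence. Their averages therefore converge almost surely. ∎

### Parametrising $T_n$ by $I$

For $p=(i,t)$, let
$$\mathcal A_n(p)=\{B_i(u)\cap[n]:0\le u<t\}\setminus\{\varnothing\},\qquad K_n(p)=\#\mathcal A_n(p).$$
The family $\mathcal A_n(p)$ is the ancestral line, without the root, of a vertex $\pi_n(p)$ of depth $K_n(p)$. For $t=0$ this vertex is the root. The map $\pi_n:I\to T_n$ is onto, and $\pi_n(L_i)=\{i\}$ for $i\le n$.

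We claim that $\mathcal A_n(p\wedge q)=\mathcal A_n(p)\cap\mathcal A_n(q)$. The inclusion $\subset$ is clear. Conversely, suppose that $B_i(u)\cap[n]=B_j(u')\cap[n]\neq\varnothing$ with $u\le u'$. Then $B_j(u)$ meets $B_i(u)$, so $u<\tau_{ij}$. This gives the other inclusion.

Thus $\pi_n(p\wedge q)$ is the last common ancestor of $\pi_n(p)$ and $\pi_n(q)$, and
$$\operatorname{dist}_n(\pi_np,\pi_nq)=DK_n(p,q).\tag{4}$$

## 3. A strong approximation

Let $N_n(i,t)=\#(B_i(t)\cap[n])$ and
$$A_n(i,t)=\int_0^t\lambda_{N_n(i,u)}\,du .$$
For a vertex $B$ of $T_n$ with $\#B\ge2$, let $E_B$ be $\lambda_{\#B}$ times the lifetime of $B$ in $\Pi|_{[n]}$. Holding times are independent of the splits. So, **given $T_n$, the $E_B$ are independent standard exponential variables.** For a vertex $u$, put
$$G_n(u)=\sum_B(1-E_B),$$
where the sum is over the ancestors $B$ of $u$ with $\#B\ge2$. Here $u$ counts as its own ancestor.

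Write $\ell=\log n$ and $m_n=\max_{1\le x\le n}\varphi(x)/\sqrt x$.

**Proposition 6.** *Let $(c,\nu)$ be arbitrary. For every $k\ge1$ there is $C$ such that, for every $n\ge3$, the following bounds hold with probability at least $1-Cn^{-k}$:*
$$|N_n(i,t)-nX_i(t)|\le C\big(\sqrt{nX_i(t)\ell}+\ell\big)\quad\text{for all }i,t,\tag{5}$$
$$|G_n(\pi_np)|\le C\big(\sqrt{K_n(p)\ell}+\ell\big)\quad\text{for all }p,\tag{6}$$
$$\|K_n-A_n-G_n\circ\pi_n\|\le C\ell,\tag{7}$$
$$\|A_n-h_{\varphi_n}\|\le C\ell^2m_n,\tag{8}$$
$$\|K_n-h_{\varphi_n}\|\le C\ell^2\sqrt{\varphi(n)}.\tag{9}$$
*In particular, almost surely they hold for all large $n$.*

*Proof.* Each step discards an event of probability $O(n^{-k})$.

*Bound (5).* Fix $i\le n$ and use (1). Apply Bernstein's inequality to $\#\{j\in[n]\setminus\{i\}:U_j<x\}$ at $x=0,1/n,\dots,1$. By monotonicity, this count differs from $nx$ by at most $C(\sqrt{nx\ell}+\ell)$ for all $x\in[0,1]$ simultaneously. A union bound over $i\le n$ proves (5) for all blocks that meet $[n]$, at all times.

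Now suppose that some block of frequency at least $x$ misses $[n]$, and let $i>n$ be its least element. In the representation (1) for this $i$, we have $U_j\ge x$ for all $j<i$. The probability that this occurs for some $i>n$ is at most
$$\sum_{i>n}(1-x)^{i-1}\le e^{-nx}/x .$$
Taking $x=(k+1)\ell/n$ completes the proof of (5).

*Bounds (6) and (7).* Condition on $T_n$, which has at most $2n$ vertices. Bernstein's inequality for centred exponential variables and a union bound give (6). A union bound also gives $\max_BE_B\le C\ell$.

Every member $B$ of $\mathcal A_n(p)$ except the smallest is followed for its entire lifetime, so it contributes $E_B$ to $A_n(p)$. The smallest member contributes between $0$ and $E_B$, and contributes $0$ if it is a leaf. This gives (7).

*Bound (8).* Put $x=nX_i(t)$. If $x\ge\ell$, then (2) and (5) give
$$|\lambda_{N_n(i,t)}-\varphi(x)|\le C\varphi(x)\sqrt{\ell/x}.\tag{10}$$
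If $x<\ell$, both terms on the left are at most $C\ell$. In either case their difference is at most $C\ell m_n$. Integrate this bound over $[0,t_n]$, where $t_n=C'\ell$.

The probability that two labels of $[n]$ are still together at time $t_n$ is at most $n^2e^{-\lambda_2t_n}$. Also, by Lemma 5(a),
$$\mathbb E\int_{t_n}^\infty\varphi(nX^*(t))\,dt\le Cne^{-\lambda_2t_n/2}.$$
For $C'$ large we may therefore assume that times after $t_n$ contribute $0$ to $A_n$ and at most $1$ to $h_{\varphi_n}$. This proves (8).

*Bound (9).* We have $A_n\le\varphi(n)t_n$. By (6) and (7), $K_n\le2A_n+C\ell\le C\varphi(n)\ell$. Hence $\|G_n\|\le C\ell\sqrt{\varphi(n)}$. Moreover $m_n\le\sqrt{\varphi(1)\varphi(n)}$. Now combine (7) and (8). ∎

## 4. Almost sure convergence

**Lemma 7.** *Suppose that, along a sequence of integers $n\to\infty$:*

* *$f_n=\varphi_n/a_n$ converges to $f$ uniformly on $[0,1]$;*
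* *$f_n(x)\le Cx^\rho$ on $[0,1]$, for some $\rho>0$;*
* *$\ell^2\sqrt{\varphi(n)}/a_n\to0$.*

*Then, almost surely along this sequence, $\|K_n/a_n-h_f\|\to0$ and $T_n/a_n\to\mathcal T_f$ for GHP.*

*Proof.* We have $|f_n(x)-f(x)|\le C\|f_n-f\|^{1/2}x^{\rho/2}$. On the event (9), it follows that
$$\|K_n/a_n-h_f\|\le C\ell^2\sqrt{\varphi(n)}/a_n+C\|f_n-f\|^{1/2}\zeta_{\rho/2}.\tag{11}$$

Let $R_n$ be the closure of $\{(p,\pi_np):p\in I\}$ in $\mathcal T_f\times T_n$. It is a correspondence that matches the roots, and it matches $L_i$ with $\{i\}$ for $i\le n$. By (4), its distortion as a correspondence between $\mathcal T_f$ and $T_n/a_n$ is at most $4\|K_n/a_n-h_f\|$. Therefore
$$d_{\rm GHP}(T_n/a_n,\mathcal T_f)\le C\|K_n/a_n-h_f\|+d_{\rm Prokhorov}\Big(\frac1n\sum_{i\le n}\delta_{L_i},\,\mu_f\Big).\tag{12}$$
Both terms tend to zero almost surely. ∎

*Proof of Theorem 1.* The function $\varphi$ varies regularly with index $\gamma$. By monotonicity, $\varphi_n(x)/\lambda_n\to x^\gamma$ uniformly on $[0,1]$. Potter's bounds [BGT, Theorem 1.5.6], together with the linearity of $\varphi$ on $[0,1]$, give
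$$\varphi_n(x)/\lambda_n\le Cx^{\gamma/2}\qquad(0\le x\le1,\ n\ge2).\tag{13}$$
So Lemma 7 applies with $a_n=\lambda_n$, and gives almost sure convergence.

The right side of (11) tends to zero in every $L^r$ by Lemma 5(a). So does the Prokhorov term in (12), which is bounded by $1$. Off the event (9) we use $\|K_n/\lambda_n-h_\gamma\|\le Cn+\zeta_\gamma$. This exceptional event has probability $O(n^{-k})$, and $k$ may be taken as large as we wish. Convergence in $L^r$ follows. ∎

## 5. The converse

*Proof of Theorem 2.* By Theorem 1, statement 1 implies 2 and 3. Assume 2 or 3. In either case $T_n/a_n$ converges in law for GH.

**Step 1: $a_n$ grows at least polynomially.** The heights $H_n$ are nondecreasing. They tend to infinity, because $X_1(t)$ is positive and tends to $0$, so that $B_1(t)$ changes infinitely often. Tightness then gives $a_n\to\infty$.

The limit is not almost surely a point. So there are $\eta,p_0>0$ with $\mathbb P(H_m>\eta a_m)\ge p_0$ for all large $m$. By monotonicity of $H_n$ and tightness of $H_n/a_n$,
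$$a_m\le Ca_n\qquad(m\le n).\tag{14}$$

We claim that for some integer $R\ge2$, we have $a_{Rm}\ge2a_m$ for all large $m$. Suppose not, and fix a large integer $k$. The frequencies sum to one and $X^*(t)\to0$. So we can choose $t$ and $R$ such that, with probability greater than $3/4$, $\Pi(t)$ has $k$ blocks of frequency greater than $2/R$.

By assumption there are arbitrarily large $m$ with $a_{Rm}<2a_m$. For such $m$ large enough, with probability at least $3/4$, the partition $\Pi(t)|_{[Rm]}$ has $k$ blocks of size at least $m$. Given this partition, the planted trees generated by these blocks are independent. Each has height greater than $\eta a_m$ with probability at least $p_0$.

Take a highest leaf in each tree for which this occurs. If $k$ is large, then with probability at least $1/2$ we obtain at least $p_0k/2$ points of $T_{Rm}/a_{Rm}$ at mutual distances greater than $\eta$. Since $k$ is arbitrary, this contradicts GH tightness. The claim follows.

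Iterating the claim and using (14), we obtain, with $\rho=\log2/\log R\in(0,1]$,
$$a_m\le C(m/n)^\rho a_n\qquad(1\le m\le n).\tag{15}$$
In particular $a_n\ge n^\rho/C$.

**Step 2: subsequential limits.** We have $\varphi(nx)\ge x\varphi(n)$ for $x\le1$. So (9) gives, almost surely for large $n$,
$$H_n\ge\varphi(n)\int_0^\infty X_1(t)\,dt-C\ell^2\sqrt{\varphi(n)}.$$
If $\varphi(n)/a_n\to\infty$ along a subsequence, then $\varphi(n)\ge n^\rho$ eventually along it. Then $H_n/a_n\to\infty$ along it, which is impossible. Hence $\varphi(n)\le Ca_n$.

Put $f_n=\varphi_n/a_n$. We claim that $f_n(x)\le Cx^\rho$ on $[0,1]$. For $nx\ge1$, apply (15) with $m=\lceil nx\rceil$. For $nx<1$, use $\varphi(nx)\le\varphi(1)(nx)^\rho$.

By this bound and (2), the sequence $(f_n)$ is bounded and equicontinuous. Let $f$ be any subsequential uniform limit. It is nondecreasing and satisfies
$$xf(1)\le f(x)\le Cx^\rho.\tag{16}$$
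By Lemma 7, $T_n/a_n\to\mathcal T_f$ almost surely for GHP along the subsequence. The limit is nontrivial, so $f(1)>0$. Since $a_n\to\infty$, it follows that $\varphi$ is unbounded.

Let $U(dx)=\int_0^\infty\mathbb P(X_1(t)\in dx)\,dt$. This measure charges every open subinterval of $(0,1)$. Indeed, the support of the potential measure of the subordinator $\xi=-\log X_1$ is a closed additive semigroup. It contains arbitrarily small positive numbers, because $\mathbb P(\xi_t=0)=e^{-t\Phi(\infty)}=0$ for $t>0$, while $\xi_t\to0$ as $t\downarrow0$. So it equals $[0,\infty)$.

**Step 3: all subsequential limits agree on $[1/2,1]$.**

*Under 3.* The law of the measured tree $(\mathcal T_f,\mu_f)$ does not depend on the subsequence. For $k\ge1$, consider the expected height of the last common ancestor of $k+1$ independent samples from $\mu_f$. By Lemma 5(c), dominated convergence and exchangeability, we may compute it using $L_1,\dots,L_{k+1}$. By (1) it equals
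$$\mathbb E\,h_f\Big(1,\min_{2\le j\le k+1}\tau_{1j}\Big)=\int x^kf(x)\,U(dx).$$
These moments determine the finite measure $xf(x)U(dx)$. Since $f$ is continuous and $U$ charges every interval, they determine $f$.

*Under 2.* If $f$ and $g$ are two subsequential limits, then $\mathcal T_f$ and $\mathcal T_g$ almost surely have the same height. Suppose that $f>g$ at some point of $(1/2,1)$. Choose $J=(x_1,x_2)\subset(1/2,1)$ with $f(x_1)>g(x_2)$, and choose $s$ with $\mathbb P(X_1(s)\in J)>0$.

A driftless subordinator stays below any given positive level for any given time with positive probability. Hence, for every $t$, the event
$$\Omega_t=\{X_1(u)\in J\text{ for all }u\in[s,s+t]\}$$
has positive probability. On this event $X^*=X_1$ throughout $[s,s+t]$. Comparing the two heights gives, on $\Omega_t$,
$$tf(x_1)\le sg(1)+tg(x_2)+C\int_{s+t}^\infty X^*(u)^\rho\,du .$$
By the branching property and Lemma 5(a), the conditional mean of $X^*(s+t+u)^2$ given the past at time $s+t$ is at most $e^{-\lambda_2u}$. So the mean of the last integral given $\Omega_t$ is bounded uniformly in $t$. Letting $t\to\infty$ gives a contradiction.

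**Step 4: conclusion.** By Step 3, $f_n$ converges on $[1/2,1]$ along the full sequence. Thus $\lambda_n/a_n\to f(1)\in(0,\infty)$. Also $\varphi(yx)/\varphi(y)$ has a positive limit as $y\to\infty$, for each $x\in[1/2,1]$. Here (2) lets us pass from integer $y$ to real $y$.

By the characterisation theorem [BGT, Theorem 1.4.1], $\varphi$ varies regularly with some index $\gamma$. Then $f(x)=f(1)x^\gamma$, and (16) gives $\rho\le\gamma\le1$. ∎

## 6. Gaussian fluctuations of the metric

In this section the model is conservative, and $\lambda_n$ varies regularly with index $\gamma\in(0,1)$. No second-order assumption is needed. Put
$$F_n=\lambda_n^{-1/2}(K_n-h_{\varphi_n}).$$
For a function $g$ on $I$ or on $I^2$, let $\omega(g,r)$ be the supremum of the change in $g$ when each argument moves by $d_\gamma$-distance less than $r$.

**Proposition 8.** *For every $k$,*
$$(DF_n(L_i,L_j))_{i,j\le k}\longrightarrow(Z(L_i,L_j))_{i,j\le k}\quad\text{stably}.\tag{17}$$
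*Moreover, for every $\varepsilon>0$,*
$$\lim_{r\downarrow0}\limsup_{n\to\infty}\mathbb P\big(\omega(DF_n,r)>\varepsilon\big)=0.\tag{18}$$

*Proof.* We have $m_n=n^{(\gamma-1/2)_++o(1)}$. Since $0<\gamma<1$, we have $(\gamma-1/2)_+<\gamma/2$. Put $g_n=\lambda_n^{-1/2}G_n$. Then (7) and (8) give
$$\|F_n-g_n\circ\pi_n\|\to0\quad\text{almost surely}.\tag{19}$$

*Proof of (17).* The $\sigma$-fields $\mathcal G_n=\sigma(T_n)$ increase, because the trees are labelled. Together they generate $\sigma(\Pi)$ up to null sets. To see this, note that by Lemma 7 they determine every $h_\gamma(L_i\wedge L_j)$. Hence they determine the frequency $x_i(s)$ of the set $\{j:h_\gamma(L_i\wedge L_j)>s\}$. Since $h_\gamma(i,\cdot)$ is strictly increasing, $x_i(h_\gamma(i,t))=X_i(t)$. Therefore
$$\tau_{ij}=\int_0^{h_\gamma(L_i\wedge L_j)}x_i(s)^{-\gamma}\,ds .$$

Let $B$ be a non-root vertex of $T_k$. The vertices of $T_n$ whose intersection with $[k]$ is $B$ form a path. By Lemma 7, this path almost surely has $\lambda_n(e_B+o(1))$ vertices. Here $e_B$ is the length of the corresponding edge in the subtree of $\mathcal T_\gamma$ spanned by the root and $L_1,\dots,L_k$.

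Let $S_{n,B}$ be $\lambda_n^{-1/2}$ times the sum of $1-E_{B'}$ over the non-leaf vertices $B'$ of this path. Given $T_n$, these sums are independent. The classical central limit theorem gives, for real $\theta_B$,
$$\mathbb E\Big[\exp\Big(\mathrm i\sum_B\theta_BS_{n,B}\Big)\Bigm|\mathcal G_n\Big]\to\exp\Big(-\frac12\sum_B\theta_B^2e_B\Big)\quad\text{almost surely}.$$
Multiply by a bounded $\mathcal G_m$-measurable variable $V$ and take expectations. By $L^1$ approximation, the resulting convergence extends to all bounded $\Pi$-measurable $V$. Thus the $S_{n,B}$ converge jointly and stably to the increments of $W$ along the edges. Summing along the path from $\{i\}$ to $\{j\}$ and using (19) proves (17).

*Proof of (18).* By (4), (9) and (13), almost surely for all large $n$,
$$\operatorname{dist}_n(\pi_np,\pi_nq)/\lambda_n\le Cd_{\gamma/2}(p,q)+n^{-\gamma/3}\qquad(p,q\in I).$$
Put $\kappa=3+4/\gamma$ and
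$$M_n=\sup_{0<\varepsilon\le1}\varepsilon^\kappa\operatorname{Cov}(T_n/\lambda_n,\varepsilon).$$
Then $M_n$ is $\mathcal G_n$-measurable, $M_n\ge1$, and $\sup_nM_n<\infty$ almost surely. For the last assertion, use Lemma 5(b) when $\varepsilon\ge2n^{-\gamma/3}$. For smaller $\varepsilon$, use $\#T_n\le2n\le2(2/\varepsilon)^{3/\gamma}$.

Condition on $T_n$, and measure distances in $T_n/\lambda_n$. The increment $G_n(u)-G_n(u')$ is a signed sum of at most $\operatorname{dist}_n(u,u')$ independent centred exponential variables. By the Marcinkiewicz–Zygmund inequality, an increment of $g_n$ over distance $s$ has conditional $L^{8\kappa}$ norm at most $C\sqrt s$.

For $j\ge0$, choose a $2^{-j}$-net $V_j$ with at most $M_n2^{\kappa j}$ points. Let $\Xi_j$ be the largest absolute increment of $g_n$ between points of $V_j\cup V_{j+1}$ at distance at most $3\cdot2^{-j}$. Then
$$\mathbb E[\Xi_j\mid T_n]\le C\big(M_n^22^{2\kappa j}\big)^{1/(8\kappa)}2^{-j/2}\le CM_n2^{-j/4}.$$
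Approximate each of two vertices by its nearest points in $V_m,V_{m+1},\dots$. This shows that every increment of $g_n$ over distance at most $2^{-m}$ is bounded by $3\sum_{j\ge m}\Xi_j$. The probability that this bound exceeds $\varepsilon$ is at most
$$\mathbb E\min\big(1,\ C\varepsilon^{-1}2^{-m/4}\sup_nM_n\big),$$
which tends to zero as $m\to\infty$.

By Lemma 7, almost surely for large $n$, $d_\gamma(p,q)<r$ implies $\operatorname{dist}_n(\pi_np,\pi_nq)<2r\lambda_n$. Together with (19), this proves (18) with $F_n$ in place of $DF_n$. In a rooted real tree, the map $(x,y)\mapsto x\wedge y$ is 1-Lipschitz in each variable. Hence $\omega(DF_n,r)\le4\omega(F_n,2r)$, and (18) follows. ∎

The same chaining argument, with Lemma 5(b), shows that $W$ has a continuous version.

## 7. The Gromov–Hausdorff error

The unrooted GH distance is half the infimum of the distortions of all correspondences. For the rooted distance, the infimum is over correspondences that match the roots. We now show that the natural correspondence is asymptotically optimal.

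Let $R$ be a correspondence between compact metric spaces $(\mathcal X,d)$ and $(\mathcal Y,d')$. On $R^2$ define
$$\Delta_R\big((x_1,y_1),(x_2,y_2)\big)=d'(y_1,y_2)-d(x_1,x_2),$$
so that $\operatorname{dis}R=\|\Delta_R\|$. Let $\omega_R(r)$ be the supremum of the change in $\Delta_R$ when each of $x_1,x_2$ moves by less than $r$. The $\mathcal Y$-coordinates may change freely, provided that both pairs stay in $R$.

**Lemma 9.** *Suppose that the local maxima of $d:\mathcal X^2\to\mathbb R$, not necessarily strict, are dense in $\mathcal X^2$. For every $r>0$ there is $\theta=\theta(\mathcal X,r)>0$ with the following property. If $R,R'$ are correspondences between $\mathcal X$ and any compact space $\mathcal Y$, and $\operatorname{dis}R\le\theta$, then*
$$\operatorname{dis}R'\ge\operatorname{dis}R-\omega_R(r).$$

For related local results on finite metric spaces, see [IT].

*Proof.* Suppose not. Then there are $\mathcal Y_k,R_k,R_k'$ with $\operatorname{dis}R_k\to0$ and
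$$\operatorname{dis}R_k'<\operatorname{dis}R_k-\omega_{R_k}(r).\tag{20}$$
Let
$$Q_k=\{(x,x'):(x,y)\in R_k\text{ and }(x',y)\in R_k'\text{ for some }y\}.$$
This is a correspondence of $\mathcal X$ with itself, and its distortion tends to $0$. Along a subsequence, the closures of the $Q_k$ converge for the Hausdorff distance in $\mathcal X^2$. The limit is a correspondence of distortion zero, so it is the graph of a surjective isometry $\psi$.

Apply $\psi^{-1}$ to the first coordinate of $R_k'$. This preserves its distortion. We may therefore assume that
$$\sup\{d(x,x'):(x,x')\in Q_k\}\to0.\tag{21}$$

Choose a finite set $P$ of local maxima of $d$ such that every point of $\mathcal X^2$ is within $r/2$ of a point of $P$ in both coordinates. Take $k$ large and $(x_1,x_2)\in P$. We make two comparisons. In each, (21) ensures that the points $x_1',x_2'$ satisfy $d(x_j,x_j')<r/2$ and $d(x_1',x_2')\le d(x_1,x_2)$.

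First choose $y_j,x_j'$, for $j=1,2$, with $(x_j,y_j)\in R_k$ and $(x_j',y_j)\in R_k'$. Then
$$\operatorname{dis}R_k'\ge d'(y_1,y_2)-d(x_1',x_2')\ge\Delta_{R_k}\big((x_1,y_1),(x_2,y_2)\big).$$
Next choose new $y_j,x_j'$ with $(x_j,y_j)\in R_k'$ and $(x_j',y_j)\in R_k$. Then
$$\operatorname{dis}R_k'\ge d(x_1,x_2)-d'(y_1,y_2)\ge-\Delta_{R_k}\big((x_1',y_1),(x_2',y_2)\big).$$

Now take any element of $R_k^2$. Its $\mathcal X$-coordinates are within $r/2$ of some $(x_1,x_2)\in P$. At this element, the first comparison gives $\Delta_{R_k}\le\operatorname{dis}R_k'+\omega_{R_k}(r)$. The second gives the same bound for $-\Delta_{R_k}$. This contradicts (20). ∎

**Lemma 10.** *Consider a conservative model with $\lambda_n\to\infty$, and let $\gamma>0$. Almost surely, the points $L_i$ are dense in $\mathcal T_\gamma$, and the local maxima of $d_\gamma$ are dense in $\mathcal T_\gamma^2$.*

*Proof.* At each rational time, the block of $i$ is infinite. Since $\lambda_n\to\infty$, it splits in every time interval that starts at that time. So for every $t$ and every $\varepsilon>0$, the times $\tau_{ij}$ take infinitely many values in $(t,t+\varepsilon)$.

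The blocks $B_j(\tau_{ij})$ corresponding to different values are disjoint. Some of them therefore have arbitrarily small frequency. By (3),
$$d_\gamma((i,t),L_j)\le\varepsilon+X_j(\tau_{ij})^{\gamma/2}\zeta_{\gamma/2}.$$
Hence the $L_j$ are dense. The tree has no isolated points, so the pairs $(L_i,L_j)$ with $i\ne j$ are dense in $\mathcal T_\gamma^2$.

Fix $i\ne j$ and $t>\tau_{ij}$. Let $\mathcal U_i$ be the closure in $\mathcal T_\gamma$ of $\{(k,u):k\in B_i(t),\ u\ge t\}$. This compact subtree is attached to the rest of the tree only at $o_i=(i,t)$. So $\mathcal U_i\setminus\{o_i\}$ is open. It contains $L_i$, because $X_i$ is positive. Define $\mathcal U_j$ and $o_j$ in the same way.

For $x\in\mathcal U_i$ and $y\in\mathcal U_j$,
$$d_\gamma(x,y)=d_\gamma(x,o_i)+d_\gamma(o_i,o_j)+d_\gamma(o_j,y).$$
Therefore a highest point of $\mathcal U_i$ and a highest point of $\mathcal U_j$ form a local maximum of $d_\gamma$. By (3), this pair tends to $(L_i,L_j)$ as $t\to\infty$. ∎

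*Proof of Theorem 3.* Write $\varphi(y)=y^\gamma+by^\delta+y^\delta e(y)$. By the hypothesis and the monotonicity of $\varphi$, we have $e(y)\to0$ as $y\to\infty$. The function $e$ is bounded on $(0,\infty)$. Hence $\sup_{0<x\le1}x^{\delta/2}|e(nx)|\to0$. Since $\zeta_{\delta/2}<\infty$,
$$\|h_{\varphi_n}-n^\gamma h_\gamma-bn^\delta h_\delta\|=o(n^\delta)\quad\text{almost surely}.$$
Put $Y_n=n^{-\delta}(DK_n-n^\gamma d_\gamma)$. Almost surely and uniformly on $I^2$,
$$Y_n=n^{-\delta}\lambda_n^{1/2}\,DF_n+b\,d_\delta+o(1).\tag{22}$$

For every $\varepsilon>0$ we have $x^\delta\le\varepsilon^{\delta-\gamma}x^\gamma+\varepsilon^{\delta/2}x^{\delta/2}$. Therefore $d_\delta\le\varepsilon^{\delta-\gamma}d_\gamma+2\varepsilon^{\delta/2}\zeta_{\delta/2}$. It follows that
$$\omega(d_\delta,r)\to0\quad\text{almost surely as }r\downarrow0.\tag{23}$$

Let $R_n$ be the correspondence between $\mathcal T_\gamma$ and $T_n/n^\gamma$ from the proof of Lemma 7. Its distortion is $n^{\delta-\gamma}\|Y_n\|$, which tends to zero almost surely. Also $\omega_{R_n}(r)=n^{\delta-\gamma}\omega(Y_n,r)$. Taking the closure in the definition of $R_n$ affects neither quantity.

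By Lemmas 9 and 10, almost surely, for every $r>0$ and all large $n$,
$$\|Y_n\|-\omega(Y_n,r)\le2n^{\gamma-\delta}d_{\rm GH}(T_n/n^\gamma,\mathcal T_\gamma)\le\|Y_n\|.\tag{24}$$
This holds for both the rooted and the unrooted distance, because $R_n$ matches the roots and Lemma 9 applies to all correspondences.

(b) If $\delta>\gamma/2$, then (9) and (22) give $\|Y_n-bd_\delta\|\to0$ almost surely. Now use (23) and (24), and let $r\downarrow0$.

(a) If $\delta=\gamma/2$, then $n^{-\delta}\lambda_n^{1/2}\to1$. By (18), (22) and (23), for every $\varepsilon>0$,
$$\lim_{r\downarrow0}\limsup_n\mathbb P(\omega(Y_n,r)>\varepsilon)=0.\tag{25}$$
By (24), it remains to find the stable limit of $\|Y_n\|$. For each $k$, (17) and (22) give
$$\max_{i,j\le k}|Y_n(L_i,L_j)|\longrightarrow\max_{i,j\le k}|(Z+bd_\delta)(L_i,L_j)|\quad\text{stably}.$$
As $k\to\infty$, the right side increases to $\|Z+bd_\delta\|$, by continuity and Lemma 10. The left side is within $\omega(Y_n,r)$ of $\|Y_n\|$ whenever the open $r$-balls around $L_1,\dots,L_k$ cover $\mathcal T_\gamma$. For fixed $r$, the probability of this event tends to one as $k\to\infty$. Together with (25), this proves that $\|Y_n\|\to\|Z+bd_\delta\|$ stably.

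The limit is finite by compactness. It is positive because, given $\Pi$, the variable $Z(L_1,L_2)$ is a nondegenerate Gaussian. ∎

## 8. The height for an arbitrary conservative measure

We use the known speed of the largest fragment [B03, equation (9)]. In a conservative model,
$$-t^{-1}\log X^*(t)\to v=\sup_{x>0}\frac{\Phi(x)}{x+1}\in(0,\infty)\quad\text{almost surely}.\tag{26}$$
This is the Hammersley–Kingman–Biggins theorem for the branching random walk of log-frequencies. The argument below follows the strategy of [Ma] for critical beta-splitting. We replace his greedy lineage by an embedded Galton–Watson process, so no moment assumption is needed.

*Proof of Theorem 4.* Put $\Psi(y)=\int_0^y\varphi(x)\,dx/x$. Then $\Psi(n)\sim\Psi_n$, $\Psi(y)\le\varphi(1)y$, and
$$\int_0^\infty\varphi(ye^{-wt})\,dt=\Psi(y)/w\qquad(w>0).$$

Fix $\varepsilon\in(0,1)$. Take a large constant $C_1$, and put $\sigma_i=\inf\{t:nX_i(t)\le C_1\ell\}$. By (6), (7) and (10), almost surely for all large $n$,
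$$|K_n(i,t)-h_{\varphi_n}(i,t)|\le\varepsilon h_{\varphi_n}(i,t)+C\ell\qquad(i\in\mathbb N,\ t\le\sigma_i).\tag{27}$$
Here $C_1$ and $C$ depend on $\varepsilon$. By (5), if $C_1$ is large enough, every block of frequency at least $C_1\ell/n$ meets $[n]$. Also by (5),
$$K_n(i,\infty)-K_n(i,\sigma_i)\le N_n(i,\sigma_i)\le C\ell .$$

*Upper bound.* Let $0<w<v$. By (26), there is a finite random $M\ge1$ with $X^*(t)\le Me^{-wt}$ for all $t$. Hence, for large $n$,
$$H_n\le(1+\varepsilon)\Psi(Mn)/w+C\ell.\tag{28}$$

*Lower bound.* Let $w>v$. Apply (26) inside two different blocks present at some integer time. It follows that almost surely, for all large $t$, the partition $\Pi(t)$ has at least two blocks of frequency at least $e^{-wt}$. Fix a time $t_0>0$ at which this event has probability greater than $1/2$.

Consider a block at time $kt_0$, and its two largest sub-blocks at time $(k+1)t_0$. If both have relative frequency at least $e^{-wt_0}$, declare them its children. Otherwise it has no children.

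In this way each block starts a supercritical Galton–Watson process. Different blocks at the same time start independent processes, and the number of blocks tends to infinity. So almost surely some block has an infinite line of descent. Along this line we obtain nested blocks $B(t)$ of $\Pi(t)$, $t\ge0$, with frequency at least $me^{-wt}$ for some random $m\in(0,1]$.

Define $t_n'$ by $nme^{-wt_n'}=2C_1\ell$, and take $i\in B(t_n')$. Then $t_n'\le\sigma_i$. Since $\Psi(2C_1\ell)\le C\ell$, (27) gives
$$H_n\ge(1-\varepsilon)\Psi(mn)/w-C\ell.\tag{29}$$
Moreover, at each generation of the line up to time $t_n'$, both children meet $[n]$. Each such generation contributes a branch point of $T_n$. Thus $H_n\ge t_n'/t_0-O(1)$, and
$$\liminf H_n/\log n>0.\tag{30}$$

*Conclusion.* If $\varphi$ is bounded, then $\Psi(n)$ has order $\log n$, and (28) and (30) prove the first assertion.

If $\varphi$ is unbounded, then $\ell=o(\Psi(n))$. The first assertion then follows from (28) and (29), because $\Psi(mn)\ge m\Psi(n)$ and $\Psi(Mn)\le M\Psi(n)$.

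If in addition $\varphi$ is slowly varying, then so is $\Psi$ [BGT, Proposition 1.5.9a]. Hence $\Psi(mn)\sim\Psi(n)\sim\Psi(Mn)$. Letting $\varepsilon\downarrow0$ and $w\to v$ in (28) and (29) gives $H_n/\Psi_n\to1/v$. ∎

For example, if $\lambda_n\sim(\log n)^a$ with $a>0$, then $H_n\sim(\log n)^{a+1}/((a+1)v)$ almost surely. The almost sure limit in [Ma] is a case of $a=1$.
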